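\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rg}{\mathcal{R}}
\newcommand{\Z}{\mathcal{Z}}

\begin{document}

\title{Integrability of the generalized Bose-Hubbard model on any number of sites}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the generalized Bose-Hubbard model with asymmetric tunnelling on $L\ge2$ sites, with arbitrary density-density couplings and any strongly connected tunnelling graph. We determine all its number-conserving polynomial conserved quantities, with no restriction on their degree or range. The result holds for every external potential if the interaction is nondegenerate, and for almost every potential for any other nontrivial interaction. If the model is a one-way ring with uniform interaction, the transfer matrix of the algebraic Bethe ansatz generates all the conserved quantities. In every other case they are polynomials in the energy and the number of atoms. In particular, among these models only the two-site one is integrable with two-way tunnelling.
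\end{abstract}

\section{Introduction}

The tunnelling of atoms between two Bose-Einstein condensates is described by the two-site Bose-Hubbard model \cite{Leggett}, which can be solved by the algebraic Bethe ansatz method \cite{ESKS,LZ}. Santos Filho \cite{Santos} extended this solution to on-well energies and asymmetric tunnelling. Here we ask how far this integrability extends, and we let the Hamiltonian of \cite{Santos} have any number $L\ge2$ of sites,
\begin{equation}
\hat H=\sum_{i,j=1}^L K_{ij}\hat N_i\hat N_j+\sum_{i=1}^L\mu_i\hat N_i-\sum_{i\ne j}\Omega_{ij}\hat a_i^\dagger\hat a_j .
\label{ham}
\end{equation}
The operators $\hat a_i,\hat a_i^\dagger$ are canonical bosons and $\hat N_i=\hat a_i^\dagger\hat a_i$. The couplings $K_{ij}=K_{ji}$, the potentials $\mu_i$ (which absorb the on-well energies) and the tunnelling amplitudes $\Omega_{ij}$ may be complex. The \emph{tunnelling graph} has an arrow $j\to i$ when $\Omega_{ij}\ne0$. We assume that it is strongly connected, so that an atom can go from any site to any other.

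The total number $\hat N=\sum_i\hat N_i$ is conserved. Let $\Z$ be the algebra of all polynomials in the $\hat a_i,\hat a_i^\dagger$ that commute with $\hat H$ and $\hat N$. We call $\hat H$ \emph{integrable} if $\Z$ contains $L$ commuting, algebraically independent operators. Since $\hat N$ is conserved, what matters in the interaction is the restriction of the form $K(k,l)=\sum K_{ij}k_il_j$ to
\[
V=\Big\{k\in\C^L:\ \sum_i k_i=0\Big\}.
\]
If this restriction vanishes, $\hat H$ is quadratic in each sector of fixed $\hat N$, and we call the model \emph{free}.

Several particular choices of the couplings are known to be integrable. We call (\ref{ham}) a \emph{one-way ring} if, after relabelling the sites, the arrows are exactly $i\to i+1$ (mod $L$), and $K(k,k)=U\sum_i k_i^2$ on $V$ for some $U\ne0$. For $L=2$ every model that is not free is of this type. For $L\ge3$ this is the integrable discrete self-trapping chain \cite{CJK,KSS}, studied more recently as the Bose-Hubbard model with unidirectional hopping \cite{Zheng}. There are also Hermitian integrable models with several wells \cite{Ymai,Wilsmann,Links}. In them $K$ is degenerate on $V$ and the potentials are tuned.

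In the opposite direction, the coordinate Bethe ansatz fails for the usual chain \cite{CH}. There is numerical evidence of quantum chaos \cite{KB,NH}, and a Melnikov analysis of a classical dimer weakly coupled to a third site \cite{Hennig}. The closest rigorous quantum result that we know is due to Yamaguchi and Shiraishi \cite{YS}. They treat translation-invariant periodic chains with symmetric nearest-neighbour tunnelling and a general on-site term, and prove that the Bose-Hubbard chain has no local charge of range between $3$ and $L/2$. This leaves open small systems such as the trimer, charges that extend over the whole system, inhomogeneous couplings, inter-site interactions and asymmetric tunnelling. Our result covers all of these.

\begin{theorem}
Let the tunnelling graph be strongly connected, and assume one of the following:
\begin{itemize}
\item[(A)] $K$ is nondegenerate on $V$, and the $\mu_i$ are arbitrary;
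\item[(B)] $K$ is not zero on $V$, and $\mu_1,\dots,\mu_L$ are algebraically independent over the field generated by the $K_{ij}$ and $\Omega_{ij}$.
\end{itemize}
If $\hat H$ is a one-way ring, then $\Z=\C[\hat{\mathcal C}_1,\dots,\hat{\mathcal C}_L]$, where the $\hat{\mathcal C}_j$ are the coefficients of the transfer matrix (\ref{tm}), which commute and are algebraically independent. Otherwise $\Z=\C[\hat H,\hat N]$.
\end{theorem}

For given $K$ and $\Omega$, the condition on the potentials in (B) excludes only a countable union of algebraic hypersurfaces. For on-site interactions $K_{ij}=U_i\delta_{ij}$, condition (A) reads $\sum_i\prod_{j\ne i}U_j\neq0$. We therefore have the following.

\begin{corollary}
(i) A model (\ref{ham}) that is not free is integrable for all external potentials if and only if it is a one-way ring.

(ii) Consider the Bose-Hubbard model on a finite connected graph with $L\ge3$ sites, with nonzero tunnelling in both directions along each bond, on-site couplings $U_i$ that are all positive or all negative, and any potentials. Then $\Z=\C[\hat H,\hat N]$.
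\end{corollary}

The proof uses Poincar\'e's method of small denominators. The idea of organizing it by the convex hull of the exponents, and the appearance of Cartan integers, come from the classification of classical Toda-like systems by Kozlov and Treshchev \cite{KT}; see also \cite{AvM}. In those systems the exponentials have constant coefficients. Here the coefficients are occupation numbers, which changes the integrality condition (Lemma \ref{adj}) and singles out the ring. We must also exclude every additional conserved quantity, and not only a complete set.

\section{The algebraic Bethe ansatz method}

We first recall the solution of the one-way ring \cite{KSS,Zheng}, in the form that we need. A quadratic form that vanishes on $V$ is divisible by the sum of its variables, so
\begin{equation}
\sum_{i,j}K_{ij}\hat N_i\hat N_j=U\sum_i\hat N_i^2+\hat N\sum_i\ell_i\hat N_i+\kappa\hat N^2,\qquad \sum_i\ell_i=0,
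\label{ringK}
\end{equation}
for some constants $\ell_i,\kappa$. Let $R(u)=(u+\Pi)/(u+1)$ be the $gl(2)$-invariant $R$-matrix, where $\Pi$ is the permutation of $\C^2\otimes\C^2$. The Lax operators
\[
\hat{\mathcal L}_i(u)=\begin{pmatrix}u+\hat N_i+\theta_i& g_i\hat a_i\\ \hat a_i^\dagger& g_i\end{pmatrix}
\]
are a special case of those of \cite{Santos}, and satisfy the Yang-Baxter algebra for this $R$-matrix. Hence the coefficients of the transfer matrix
\begin{equation}
\hat t(u)=\mathrm{Tr}\,\hat{\mathcal L}_1(u)\cdots\hat{\mathcal L}_L(u)=u^L+\hat{\mathcal C}_1u^{L-1}+\dots+\hat{\mathcal C}_L
\label{tm}
\end{equation}
commute. They conserve $\hat N$ and are polynomials in the $\theta_i$. After taking the trace we may therefore substitute
\[
\theta_i=\frac{\mu_i+\ell_i\hat N}{2U},\qquad g_i=\frac{\Omega_{i+1,i}}{2U}.
\]
Expanding the trace gives $\hat{\mathcal C}_1=\hat N+\sum_i\mu_i/2U$ and
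\[
\hat{\mathcal C}_2=\sum_{i<j}(\hat N_i+\theta_i)(\hat N_j+\theta_j)+\sum_ig_i\hat a_{i+1}^\dagger\hat a_i+\delta_{L,2}\,g_1g_2 .
\]
Consequently
\[
\hat H=U\Big(\hat{\mathcal C}_1^2-2\hat{\mathcal C}_2-\sum_i\theta_i^2+2\delta_{L,2}\,g_1g_2\Big)+\kappa\hat N^2 ,
\]
and every $\hat{\mathcal C}_j$ belongs to $\Z$.

With the Fock vacuum as pseudo-vacuum, the Bethe vectors with $N$ atoms have the transfer matrix eigenvalue
\[
\prod_{i=1}^L(u+\theta_i)\prod_{j=1}^N\frac{u-v_j+1}{u-v_j}+\prod_{i=1}^Lg_i\prod_{j=1}^N\frac{u-v_j-1}{u-v_j}.
\]
Its poles must cancel, and its coefficient of $u^{L-2}$ gives the energy. Thus
\[
\prod_{i=1}^L\frac{v_j+\theta_i}{g_i}=\prod_{m\ne j}^N\frac{v_j-v_m-1}{v_j-v_m+1},\qquad
E=\kappa N^2+UN-2U\sum_{j=1}^Nv_j .
\]
For $L=2$ these are the Bethe ansatz equations of \cite{Santos}, in a different normalization. The rest of the paper shows that there are no other conserved quantities and no other integrable models under (A) or (B).

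\section{The leading term of a conserved quantity}

Put $\hat a_i^\dagger=x_i$, $\hat a_i=\partial/\partial x_i$ and $\hat N_i=n_i$. A number-conserving polynomial operator is, in a unique way, a finite sum
\[
\hat F=\sum_{k\in V\cap\mathbb Z^L}x^kF_k(n)
\]
with polynomials $F_k$. Its \emph{degree} is $\max_k\deg F_k$. Since $\hat a_j^{\,b}=x_j^{-b}n_j(n_j-1)\cdots(n_j-b+1)$, we have
\begin{equation}
k_j<0\quad\Longrightarrow\quad n_j^{-k_j}\ \text{ divides the top homogeneous part of }F_k .
\label{div}
\end{equation}
We identify the arrow $j\to i$ with the vector $\alpha=e_i-e_j$, and call it a \emph{hop}. Its term in $\hat H$ is $X_\alpha=-\Omega_{ij}x^\alpha n_j$. The hops span $V$, and each hop lies on a directed cycle.

We treat the two cases together. In case (A) let $\Rg=\C[n]$ and $Q=K(n,n)$.

In case (B), the elements of $\Z$ of bounded degree are the solutions of a finite linear system. Its coefficients lie in $\mathbb F[\mu]$, where $\mathbb F$ is the field generated by the $K_{ij}$ and $\Omega_{ij}$. So $\Z$ is spanned by operators with coefficients in $\mathbb F[\mu]$. By algebraic independence, these still commute with $\hat H$ when the $\mu_i$ are replaced by central indeterminates. We make this replacement, give each $\mu_i$ degree one, and let $\Rg=\C[n,\mu]$ and $Q=K(n,n)+\mu\cdot n$.

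In both cases $Q\in\Rg$ is homogeneous of degree two. Write $\partial_k=\sum_ik_i\,\partial/\partial n_i$ and $\nu_k=\partial_kQ$. Then
\begin{equation}
k\mapsto\nu_k\ \text{ is linear and injective on }V,\qquad \partial_l\nu_k=2K(k,l).
\label{nu}
\end{equation}
For a vector or a subspace $W$, we denote by $\Rg^W$ the ring of polynomials annihilated by the derivatives along $W$. Orthogonality always refers to $K$, and $k$ is \emph{null} if $K(k,k)=0$. Because $f(n)x^k=x^kf(n+k)$, the leading part of a commutator is the Poisson bracket
\[
\{x^kf,x^lg\}=x^{k+l}(g\,\partial_lf-f\,\partial_kg).
\]

Fix a nonzero $\hat F$ that commutes with $\hat H$ and $\hat N$. Let $p$ be the top homogeneous part of $F_0$. We call $p$ the \emph{leading term} of $\hat F$, which is justified by the first lemma.

\begin{lemma}\label{face}
We have $p\ne0$, and $\deg F_k<\deg p$ for $k\ne0$. Let $w$ be a real linear function on $V\cap\mathbb R^L$ with $w\le1$ on all hops. Then there is a finite sum $F_w=p+\sum_{k\ne0}x^kp_k$ that Poisson commutes with
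\[
H_w=Q+\sum_{w(\alpha)=1}X_\alpha .
\]
Each $k$ that occurs is a sum of hops with $w=1$, and $p_k$ is then the top homogeneous part of $F_k$.
\end{lemma}

\begin{proof}
For homogeneous $f$, give $x^kf$ the weight $\deg f+w(k)$. The part of $\hat H$ of highest weight is $H_w$. Let $F_w=\sum_k x^kp_k$ be that of $\hat F$. The commutator of two terms of weights $a$ and $b$ is their bracket, which has weight $a+b-1$, plus terms of lower weight. Hence $\{H_w,F_w\}=0$, that is,
\begin{equation}
\nu_k\,x^kp_k+\sum_{w(\alpha)=1}\{X_\alpha,x^{k-\alpha}p_{k-\alpha}\}=0\qquad\text{for all }k.
\label{rec}
\end{equation}
By (\ref{nu}), if $k\ne0$ and $p_k\ne0$, then $p_{k-\alpha}\ne0$ for some hop with $w(\alpha)=1$. Since $F_w$ is a finite sum, repeating this step must end at $k=0$. So every $k$ that occurs is a sum of such hops, and $p_0\neq0$, whence $p_0=p$. The choice $w=0$ gives the first assertion.
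\end{proof}

\begin{lemma}\label{one}
For each hop $\alpha$ there is a unique one-variable polynomial $P_\alpha$ with coefficients in $\Rg^\alpha$ such that $p=P_\alpha(Q)$.
\end{lemma}

\begin{proof}
Take $w(k)=\frac12\sum_i\alpha_ik_i$, so that $\alpha$ is the only hop with $w=1$. By (\ref{div}), $F_w$ belongs to $\Rg[X_\alpha]=\Rg[h]$, where $h=Q+X_\alpha$. For $G\in\Rg[h]$ we have
\begin{equation}
\{h,G\}=-X_\alpha\,\partial_\alpha G,
\label{flow}
\end{equation}
where the derivative is taken at fixed $h$. Thus $F_w=P_\alpha(h)$ with coefficients in $\Rg^\alpha$, and we set $X_\alpha=0$. The polynomial is unique because, on a generic line with direction $\alpha$, the coefficients are constant and $Q$ is not.
\end{proof}

For $k\in V\setminus\{0\}$ define the rational function
\[
r_k=\partial_kp/\nu_k .
\]
We call $k$ \emph{regular} if $r_k$ is a polynomial, and we write $k\sim l$ if $r_k=r_l$. Each equivalence class, together with $0$, is a linear subspace. Lemma \ref{one} gives
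\begin{equation}
\partial_kp=P_\alpha'(Q)\,\nu_k+(\partial_kP_\alpha)(Q),
\label{chain}
\end{equation}
where $\partial_kP_\alpha$ is obtained by differentiating the coefficients. So every hop is regular, and $k\sim\alpha$ if and only if $\partial_kP_\alpha=0$.

For a hop $\alpha$ that is not null, put
\[
\varphi_\alpha(k)=\frac{2K(\alpha,k)}{K(\alpha,\alpha)},\qquad \sigma_\alpha k=k-\varphi_\alpha(k)\alpha,\qquad
s_\alpha:\ n\mapsto n-\frac{\nu_\alpha}{K(\alpha,\alpha)}\,\alpha .
\]
The involution $s_\alpha$ fixes $Q$ and $\Rg^\alpha$, and therefore fixes $p$. By the chain rule, $\nu_{\sigma_\alpha k}=\nu_k\circ s_\alpha$ and $r_{\sigma_\alpha k}=r_k\circ s_\alpha$. Hence the reflection $\sigma_\alpha$ preserves regularity and permutes the classes.

\begin{lemma}\label{two}
Let $\alpha,\beta$ be hops.
\begin{itemize}
\item[(i)] If $\alpha$ is null and $K(\alpha,\beta)\ne0$, then $\alpha\sim\beta$.
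\item[(ii)] If neither is null and $\alpha\not\sim\beta$, then $\varphi_\alpha(\beta)\varphi_\beta(\alpha)\in[0,4]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W$ be the span of $\alpha$ and $\beta$. It is a plane in both cases.

(i) The form $K$ is nondegenerate on $W$. Let $\alpha'$ span its second null line, and put $\xi=\nu_\alpha$ and $\zeta=\nu_{\alpha'}$. By (\ref{nu}),
\[
\Rg=\Rg^W[\xi,\zeta],\qquad \Rg^\alpha=\Rg^W[\xi],\qquad Q-\frac{\xi\zeta}{2K(\alpha,\alpha')}\in\Rg^W .
\]
By Lemma \ref{one}, $p$ contains only monomials $\xi^a\zeta^b$ with $a\ge b$. If $\beta$ is null, it is proportional to $\alpha'$, and the same lemma gives $a\le b$. If $\beta$ is not null, $s_\beta$ fixes $p$ and $\Rg^W$ and exchanges $\xi$ and $\zeta$ up to constant factors, so again $a\le b$. Thus $p\in\Rg^W[Q]$, and $\alpha\sim\beta$.

(ii) The polynomial $\nu_\beta\partial_\alpha p-\nu_\alpha\partial_\beta p$ is nonzero. A change of basis of $W$ only multiplies it by a constant, so it is divisible by $\nu_k$ for every regular $k\in W$. Hence $W$ contains only finitely many regular directions.

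On $W$, the map $\sigma_\alpha\sigma_\beta$ has determinant $1$ and trace $\varphi_\alpha(\beta)\varphi_\beta(\alpha)-2$. Suppose that the trace is not in $[-2,2]$. Then the eigenvalues are $\lambda^{\pm1}$ with $|\lambda|\ne1$, and the eigenvectors are null because the map preserves $K$. So $\alpha$ is not an eigenvector, and its orbit contains infinitely many regular directions. This is a contradiction.
\end{proof}

Two distinct hops are \emph{adjacent} if they are exactly the hops with $w=1$ for some $w$ as in Lemma \ref{face}. Adjacent hops are linearly independent. Two hops are \emph{consecutive} if, in some order, they form a path $j\to m\to i$. Such a pair is \emph{isolated} if $i\ne j$ and there is no other path of length at most two from $j$ to $i$.

An isolated pair is adjacent. To see this, take $w(k)=\sum_vw_vk_v$ with $w_j=-1$, $w_m=0$ and $w_i=1$. For any other site $v$, put $w_v=-\frac13$ if there is an arrow $j\to v$, put $w_v=\frac13$ if there is an arrow $v\to i$, and put $w_v=0$ otherwise.

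\begin{lemma}\label{adj}
Let $\alpha,\beta$ be adjacent hops, with $\alpha$ not null and $\alpha\not\sim\beta$. Let $\epsilon=1$ if they are consecutive, with middle site $m$, and $\epsilon=0$ otherwise. Then one of the following holds:
\begin{itemize}
\item[(a)] $\varphi_\alpha(\beta)$ is an integer and $\varphi_\alpha(\beta)\le-\epsilon$;
\item[(b)] $\epsilon=1$, the form $\nu_\beta$ is proportional to $n_m$, and $\varphi_\alpha(\beta)$ is real and negative.
\end{itemize}
\end{lemma}

\begin{proof}
Write $X=X_\alpha$, $Y=X_\beta$, $h=Q+X$ and $P=P_\alpha$. Let $G_0$ and $G_1$ be the parts of $F_w$ with $k\in\mathbb Z\alpha$ and $k\in\beta+\mathbb Z\alpha$. The equation $\{h+Y,F_w\}=0$ gives
\[
\{h,G_0\}=0,\qquad \{h,G_1\}+\{Y,G_0\}=0 .
\]
As in Lemma \ref{one}, $G_0=P(h)$. Since $\{Y,P(h)\}=P'(h)\{Y,h\}-Y(\partial_\beta P)(h)$, the second equation becomes
\begin{equation}
\{h,\,G_1-P'(h)Y\}=Y\,(\partial_\beta P)(h).
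\label{first}
\end{equation}
The right-hand side is nonzero because $\alpha\not\sim\beta$.

Put $c=n_m$ if $\epsilon=1$, and $c=1$ if $\epsilon=0$. By (\ref{div}) we can write $G_1-P'(h)Y=fY/c$ with $f\in\Rg[h]$. We also have $\{X,Y/c\}=0$. Indeed, if $\alpha$ starts at $a$ and $\beta$ starts at $b$, then
\[
\{X,Y/c\}=\frac{XY}{c}\left(\frac{\beta_a}{n_a}-\frac{\alpha_b}{n_b}+\frac{\partial_\alpha c}{c}\right).
\]
The three terms in parentheses are $(1,0,-1)/n_m$ if $m=a$, and $(0,-1,1)/n_m$ if $m=b$. They are $(-1,1,0)/n_a$ if $a=b$, and they vanish in the remaining cases. Using (\ref{flow}), equation (\ref{first}) now reads
\begin{equation}
(Q-h)\,\partial_\alpha f+\nu_\beta f=c\,(\partial_\beta P)(h).
\label{ode}
\end{equation}

Let $z=\nu_\alpha/2K(\alpha,\alpha)$. Then $\Rg=\Rg^\alpha[z]$ and $\partial_\alpha=\partial/\partial z$. Modulo $\Rg^\alpha$ we have $Q=K(\alpha,\alpha)z^2$ and $\nu_\beta=2K(\alpha,\beta)z$. The right-hand side of (\ref{ode}) has degree exactly $\epsilon$ in $z$. Let $f$ have degree $d$ in $z$, with leading coefficient $f_d$. The coefficient of $z^{d+1}$ on the left-hand side is
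\[
K(\alpha,\alpha)\,\big(d+\varphi_\alpha(\beta)\big)\,f_d .
\]

If this coefficient vanishes, then $\varphi_\alpha(\beta)=-d$. When $d=0$ the left-hand side is then independent of $z$, so $d\ge\epsilon$. This is (a).

Otherwise $d=0$, $\epsilon=1$ and $K(\alpha,\beta)\ne0$. Now $n_m$ divides $\nu_\beta f$, and $f$ is independent of $z$, so $\nu_\beta$ is proportional to $n_m$. Since $\alpha_m=-\beta_m$, (\ref{nu}) shows that $\beta$ is not null and that $\varphi_\beta(\alpha)=-2$. Lemma \ref{two}(ii) gives $\varphi_\alpha(\beta)\in[-2,0)$. This is (b).
\end{proof}

The last two lemmas of this section produce regular vectors that need not be hops.

\begin{lemma}\label{sum}
If $\alpha,\beta$ is an isolated pair and $K(\alpha,\beta)=0$, then $k=\alpha+\beta$ is regular.
\end{lemma}

\begin{proof}
Let the path be $j\to m\to i$, and take $w$ equal to $1$ exactly on these two hops. Equation (\ref{rec}) gives $x^\alpha p_\alpha=r_\alpha X_\alpha$ and $x^\beta p_\beta=r_\beta X_\beta$, and then
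\begin{equation}
\nu_k\,x^kp_k=(r_\alpha-r_\beta)\{X_\alpha,X_\beta\}+X_\alpha X_\beta\,(\partial_\alpha r_\beta+\partial_\beta r_\alpha).
\label{second}
\end{equation}
Since $K(\alpha,\beta)=0$, we have $\partial_\alpha\partial_\beta p=\nu_\alpha\partial_\beta r_\alpha=\nu_\beta\partial_\alpha r_\beta$. Hence $\nu_\alpha(\partial_\alpha r_\beta+\partial_\beta r_\alpha)=\nu_k\partial_\alpha r_\beta$, and $\nu_k$ divides the last parenthesis in (\ref{second}).

The expressions $\{X_\alpha,X_\beta\}$ and $X_\alpha X_\beta$ are nonzero constant multiples of $x^kn_j$ and $x^kn_jn_m$. Also $n_j$ divides $p_k$, by (\ref{div}). Dividing (\ref{second}) by $x^kn_j$, we find that $\nu_k$ divides $r_\alpha-r_\beta$. It therefore divides $\partial_kp=r_\alpha\nu_k-(r_\alpha-r_\beta)\nu_\beta$.
\end{proof}

\begin{lemma}\label{roots}
In case (B), $k=e_i-e_l$ is regular for all $i\ne l$.
\end{lemma}

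\begin{proof}
Take $w(k')=\sum_vw_vk'_v$, where $w_v$ is the length of a shortest path from $l$ to $v$. Then $w\le1$ on all hops, with equality on those that lie on a shortest path from $l$.

For any $f\in\Rg$, the recursion (\ref{rec}) with $p_0=f$ has a unique formal solution
\[
\Phi(f)=f+\sum_{k'\ne0}x^{k'}\Phi_{k'}(f),
\]
where $k'$ runs over the sums of hops with $w=1$ and the coefficients are rational functions. By uniqueness,
\[
F_w=\Phi(p)=p\big(\Phi(n_1),\dots,\Phi(n_L),\mu\big),\qquad \{\Phi(n_a),\Phi(n_b)\}=0 .
\]

No integer vector $k'$ with $0<w(k')<w(k)$ is proportional to $k$. So the coefficients $\Phi_{k'}$ with $w(k')<w(k)$ have no pole along the hyperplane $\nu_k=0$, and $\Phi_k$ has at most a simple pole there. Let $\rho_a$ be the restriction of $\nu_k\Phi_k(n_a)$ to this hyperplane. The $x^k$ component of $\{\Phi(n_a),\Phi(n_b)\}=0$ gives $k_a\rho_b=k_b\rho_a$, so $\rho_a=k_a\rho$ for some function $\rho$. The restriction of $\nu_k\Phi_k(p)$ is then
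\[
\sum_a\rho_a\,\frac{\partial p}{\partial n_a}=\rho\,\partial_kp .
\]
It vanishes, because $\Phi_k(p)=p_k$ is a polynomial. It remains to show that $\rho\ne0$, that is, that $\Phi_k(n_l)$ has a pole along $\nu_k=0$.

Expand $\Phi(n_l)$ in powers of $n$. This is possible because $\nu_{k'}=\mu\cdot k'\ne0$ at $n=0$. By (\ref{rec}) there are no terms of degree zero in $n$, and the terms of degree one solve the same recursion with $K=0$.

For $K=0$ we have $H_w=\sum_{a,b}M_{ab}x^{e_a-e_b}n_b$. The matrix $M$ is triangular when the sites are ordered by $w_v$, its diagonal entries are the $\mu_a$, and its row $l$ is $\mu_le_l^T$. The bracket of two expressions of this form corresponds to the commutator of their matrices. So the solution corresponds to the matrix $\psi e_l^T$, where $M\psi=\mu_l\psi$ and $\psi_l=1$. The linear term of $\Phi_k(n_l)$ is thus $\psi_in_l$, with
\[
\psi_i=\sum_{l=j_0\to j_1\to\dots\to j_d=i}\ \prod_{b=1}^{d}\frac{-\Omega_{j_bj_{b-1}}}{\mu_l-\mu_{j_b}},
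\]
where the sum runs over the shortest paths from $l$ to $i$. Different shortest paths visit different sets of sites, so they give different monomials in the independent variables $(\mu_l-\mu_v)^{-1}$. Each monomial contains the factor $(\mu_l-\mu_i)^{-1}$. Hence $\psi_i$ has a pole along $\mu\cdot k=0$.

If $\rho$ were zero, the denominator of $\Phi_k(n_l)$ would be a product of forms $\nu_{k'}$ with $k'$ not proportional to $k$. Its Taylor coefficients at $n=0$ would then have no pole along $\mu\cdot k=0$. So $\rho\ne0$.
\end{proof}

\section{The classification}

Let $L\ge3$. We distinguish two cases, according to whether the leading term $p$ has the following property:
\begin{quote}
$(*)$ There are two linearly independent hops $\alpha\sim\beta$ such that $K$ is not identically zero on their span.
\end{quote}

\begin{proposition}\label{ring}
If $(*)$ fails, then $\hat H$ is a one-way ring.
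\end{proposition}

\begin{proof}
By Lemma \ref{two}(i), a null hop is orthogonal to every hop. Since the hops span $V$ and $K$ is not zero on $V$, some hop is not null. Let $\alpha$ be any such hop. Lemma \ref{adj} applies to $\alpha$ and to every hop adjacent to it.

\emph{Step 1: $\varphi_\alpha(\gamma)\le0$ for every hop $\gamma\ne\alpha$.} All hops have the same Euclidean length, so each is a vertex of their convex hull. The hops span $V$ and each lies on a cycle, so $0$ is an interior point of this polytope in $V\cap\mathbb R^L$. The polytope has dimension $L-1\ge2$. Thus two hops joined by one of its edges are adjacent in our sense.

A polytope is contained in the cone spanned by the edges at any of its vertices \cite[Lemma 3.6]{Ziegler}. Hence
\[
\gamma=\alpha+\sum_\beta c_\beta(\beta-\alpha),\qquad c_\beta\ge0,
\]
where the $\beta$ are adjacent to $\alpha$. We have $\sum c_\beta\ge1$, since otherwise the vertex $\gamma$ would be a convex combination of vertices with positive weight on $\alpha$. By Lemma \ref{adj},
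\[
\varphi_\alpha(\gamma)=2\Big(1-\sum c_\beta\Big)+\sum c_\beta\,\varphi_\alpha(\beta)\le0 .
\]

\emph{Step 2: $\varphi_\alpha(\gamma)<0$ if $\gamma$ and $\alpha$ are consecutive.} If the pair is isolated, this follows from Lemma \ref{adj}. Otherwise $\alpha+\gamma$ is zero, or is a sum of one or two hops different from $\alpha$. Step 1 then gives $2+\varphi_\alpha(\gamma)\le0$.

\emph{Step 3: the graph is a single cycle.} By Step 2, a hop consecutive to $\alpha$ is not orthogonal to $\alpha$, so it is not null. By strong connectivity no hop is null, and Steps 1 and 2 hold for every hop $\alpha$.

Suppose that two different hops $\alpha,\gamma$ leave the same site $j$. A simple directed cycle through $\gamma$ does not contain $\alpha$. Its hops add up to zero, so by Step 1 the function $\varphi_\alpha$ vanishes on each of them. But the hop of this cycle that enters $j$ is consecutive to $\alpha$, which contradicts Step 2. So exactly one hop leaves each site. After relabelling, the hops are $\alpha_i=e_{i+1}-e_i$, with $i$ taken mod $L$.

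\emph{Step 4: the interaction is uniform.} Each pair $\alpha_i,\alpha_{i\pm1}$ is isolated. Alternative (b) of Lemma \ref{adj} cannot occur. Indeed, suppose that $\nu_\beta$ is proportional to $n_m$, where $m$ is one end of $\beta$. As $L\ge3$, the hop consecutive to $\beta$ at its other end does not involve $m$. It is therefore orthogonal to $\beta$, which contradicts Step 2.

Thus $\varphi_{\alpha_i}(\alpha_{i\pm1})\le-1$, and $\varphi_{\alpha_i}(\alpha_j)\le0$ for the other $j\ne i$. On the other hand, $\sum_j\alpha_j=0$ gives
\[
\sum_{j\ne i}\varphi_{\alpha_i}(\alpha_j)=-2 .
\]
So all these inequalities are equalities. In particular
\[
K(\alpha_i,\alpha_i)=-2K(\alpha_i,\alpha_{i+1})=K(\alpha_{i+1},\alpha_{i+1}).
\]
Calling this common value $2U$, we see that $K$ is $U$ times the standard form on $V$.
\end{proof}

\begin{proposition}\label{trivial}
If $(*)$ holds, then $p\in\Rg^V[Q]$.
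\end{proposition}

\begin{proof}
Let $W$ be the span of all the hops equivalent to the two in $(*)$. Then $\dim W\ge2$, the form $K$ is not zero on $W$, and all nonzero vectors of $W$ are equivalent. Let $P=P_\alpha$ for a hop $\alpha\in W$. By (\ref{chain}) the coefficients of $P$ lie in $\Rg^W$, so it is enough to prove that $W=V$.

\emph{Step 1: every hop outside $W$ is orthogonal to $W$.} Let $\gamma$ be a hop with $K(\gamma,\delta)\ne0$ for some hop $\delta\in W$. If $\gamma$ is null, then $\gamma\sim\delta$ by Lemma \ref{two}(i). If not, $\sigma_\gamma$ fixes a nonzero vector of $W$, because $\dim W\ge2$, and so it preserves the class of $\delta$. This class then contains $\delta-\sigma_\gamma\delta$, which is a nonzero multiple of $\gamma$. In both cases $\gamma\in W$.

\emph{Step 2: if $\beta$ is a hop outside $W$, and $\delta\in W$ is not orthogonal to $W$, then $\delta+\beta$ is not regular.} The polynomial $f=(\partial_\beta P)(Q)$ is nonzero and belongs to $\Rg^W[Q]$. If $\delta+\beta$ were regular, (\ref{chain}) would show that $\nu_{\delta+\beta}$ divides $f$.

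Choose $\delta'\in W$, linearly independent of $\delta$, with $K(\delta,\delta')\ne0$. The derivation $D=\nu_\delta\partial_{\delta'}-\nu_{\delta'}\partial_\delta$ annihilates $Q$ and $\Rg^W$, and hence $f$. Every irreducible factor of $f$ therefore divides its own image under $D$. By Step 1,
\[
D\nu_{\delta+\beta}=\nu_{\delta''},\qquad \delta''=2K(\delta,\delta')\,\delta-2K(\delta,\delta)\,\delta'\in W\setminus\{0\}.
\]
So $\delta+\beta$ would be proportional to $\delta''$, contrary to $\beta\notin W$.

\emph{Step 3, case (A).} Suppose that there are hops outside $W$, and let $W'$ be their span. Then $V=W+W'$ and $W'$ is orthogonal to $W$. By nondegeneracy the sum is direct, and $K$ is nondegenerate on $W$.

A strongly connected graph has a closed walk through all its arrows. So there are consecutive hops $\delta\in W$ and $\beta\in W'$. Every hop lies in $W$ or in $W'$, and the sum is direct. Hence $\delta+\beta$ is neither zero nor a hop, and it is a sum of two hops in only one way. The pair is thus isolated, and $\delta+\beta$ is regular by Lemma \ref{sum}. This contradicts Step 2.

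\emph{Step 3, case (B).} Some hop $e_a-e_b\in W$ is not orthogonal to $W$. Let $S$ be the set of sites $v$ with $e_v-e_a\in W$. If $W\ne V$, then $S$ is not the set of all sites, so there is a hop $\beta=e_i-e_j$ with $j\in S$ and $i\notin S$. This hop lies outside $W$.

The vectors $e_j-e_a$ and $e_j-e_b$ belong to $W$, and at least one of them, say $\delta=e_j-e_l$, is not orthogonal to $W$. Then $\delta+\beta=e_i-e_l$ is regular by Lemma \ref{roots}. This again contradicts Step 2.
\end{proof}

\begin{proof}[Proof of the theorem]
Suppose first that $\hat H$ is not a one-way ring, so that $L\ge3$. By the two propositions, the leading term of any nonzero conserved $\hat F$ has the form $p=\sum_jc_jQ^j$ with $c_j\in\Rg^V$. The ring $\Rg^V$ consists of the polynomials in $N=\sum_in_i$, and in case (B) also in the $\mu_i$. We may take $c_j$ homogeneous of degree $\deg p-2j$. By Lemma \ref{face}, the conserved operator $\hat F-\sum_jc_j\hat H^j$ has lower degree than $\hat F$. By induction, $\hat F$ is a polynomial in $\hat H$ and $\hat N$. In case (B) its coefficients are polynomials in the $\mu_i$, to which we finally give their numerical values.

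Now let $\hat H$ be a one-way ring. Then (A) holds, and we use the notation of that case. By (\ref{ringK}), the linear forms
\[
y_i=n_i+\frac{\ell_iN}{2U}
\]
are coordinates, and $Q-U\sum_iy_i^2$ is a multiple of $N^2$. For the hop $\alpha=e_{i+1}-e_i$, the involution $s_\alpha$ exchanges $y_i$ and $y_{i+1}$. So $p$ is a symmetric polynomial in the $y_i$.

In the trace (\ref{tm}), every term other than $\prod_i(u+\hat N_i+\theta_i)$ and the constant $\prod_ig_i$ contains factors $\hat a_b^\dagger\hat a_c$. Each such factor has degree one and replaces at least two of the factors $u+\hat N_i+\theta_i$. Hence the leading term of $\hat{\mathcal C}_j$ is the $j$th elementary symmetric polynomial in the $y_i$. These polynomials are algebraically independent and generate all the symmetric ones. So the $\hat{\mathcal C}_j$ are algebraically independent, and the same induction on the degree shows that they generate $\Z$.
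\end{proof}

We add three remarks on the hypotheses.

First, (A) and (B) cannot both be dropped. The trimer of \cite{Links} has interaction $U(\hat N_1-\hat N_3)^2$ up to a function of $\hat N$, equal tunnelling amplitudes and a linear tilt, and it has a third conserved quantity. The theorem shows that generic potentials destroy all the additional conserved quantities of this model, and of the models of \cite{Ymai,Wilsmann} with three or more wells.

Second, strong connectivity cannot be dropped. Setting $g_L=0$ in (\ref{tm}) gives $L$ conserved quantities for the open one-way chain.

Third, in case (B), and in case (A) when the matrix $K$ is invertible, it is not necessary to assume that $\hat F$ commutes with $\hat N$. The parts of $\hat F$ that change $\hat N$ by different amounts commute with $\hat H$ separately. In these cases $\nu_k\ne0$ for all nonzero $k\in\mathbb Z^L$, so the proof of Lemma \ref{face} with $w=0$ shows that each nonzero part contains a term with $k=0$.

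\section{Summary}

We have determined all the number-conserving polynomial conserved quantities of the generalized Bose-Hubbard model on any finite, strongly connected graph. The result holds for all potentials when the interaction is nondegenerate, and for almost all potentials for every other model that is not free. The two-site model with asymmetric tunnelling is the first member of the only integrable family, the one-way rings, and there the transfer matrix gives every conserved quantity. All the other models conserve only polynomials in $\hat H$ and $\hat N$. We have not treated degenerate interactions at exceptional potentials, nor symmetries that are not polynomial in the boson operators, such as permutations of the sites.

\end{document}
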